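# Number, Accessibility, and Lifetimes of Long-Lived Nuclear Spin Operators in Aliphatic Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Chains of methylene groups can store nuclear spin order as long-lived states (LLSs) and long-lived coherences (LLCs). Neglecting cross-correlations, Markelov and Sheberstov showed that $N$ such groups support $2^N-1$ non-trivial operators immune to intra-pair dipolar relaxation, of which at most $2^N-2$ can be excited in achiral molecules. Here we determine the number of these operators for arbitrary cross-correlations between the pairs. It is $2^N-1$ if and only if no two pairs are perfectly correlated, and it rises to 6, 35, and 239 in rigid all-trans chains with $N=2$, 3, and 4. For distinct chemical shifts, we prove that the bound $2^N-2$ is attained for every $N\ge3$, whereas for $N=2$ it is attained only if the geminal couplings differ. We then treat relaxation and scalar couplings together. Without cross-correlations, no oscillating zero-quantum LLC of an achiral chain lives longer than $3T_1$. The longest lifetime of a uniform chain is determined up to constants independent of $N$. At large geminal coupling, exactly $N-1$ decaying modes have lifetimes that grow as $J_{\rm gem}^2$, and we derive their leading-order rates.

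## I. Introduction

Spin order in solution NMR normally disappears within a few longitudinal relaxation times $T_1$. The singlet–triplet population imbalance of two spins-1/2 escapes this limit because it commutes with their dipolar interaction [1]. Singlet–triplet coherences are partly protected and, in extreme narrowing, decay three times more slowly than magnetization [2].

Larger systems offer more possibilities, which have been studied through symmetry [3,4] and by numerical diagonalization [5]. In aliphatic chains, spin-lock-induced crossing (SLIC) excites delocalized LLSs [6,7] and collective LLCs [8], and the zero-quantum dynamics is related to that of an XY spin chain [9].

The most general treatment of relaxation in these chains is due to Markelov and Sheberstov [10]. They found that the null space of the auto-correlated intra-pair relaxation superoperator is spanned by the $2^N$ products of singlet and triplet populations. They also showed that parity conservation allows at most $2^N-2$ of these long-lived operators (LLOs) to be excited in achiral molecules.

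Three questions remain. First, cross-correlations need not be small: in an all-trans segment, all geminal H–H vectors are parallel. Second, an upper bound does not tell us which operators can be prepared. Third, scalar couplings carry LLOs out of the null space, so an LLO need not have a long lifetime. This leakage, and its suppression by a large intra-pair coupling, are known for small systems [5,11].

We answer these questions for arbitrary $N$. Results 1 and 2 below give the exact numbers of LLOs and of accessible LLOs. Results 3–5 concern lifetimes under the full Liouvillian. For the last of these questions we use the modified-norm method of Dolbeault, Mouhot, and Schmeiser [12], which has been adapted to quantum master equations [13,14]. The decay-rate bounds obtained there for other spin chains fall as $N^{-2}$. An estimate proved here removes the dependence on $N$ for aliphatic chains.

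## II. Theory

### A. The Cross-Correlated Relaxation Superoperator

For pair $k=1,\dots,N$, with $N\ge2$, define $\mathbf F_k=\mathbf I_{2k-1}+\mathbf I_{2k}$ and $\mathbf D_k=\mathbf I_{2k-1}-\mathbf I_{2k}$. Let $n_k=|S\rangle\langle S|$ be the singlet projector. In the Cartesian triplet basis $|a\rangle=D^a|S\rangle$, $a=x,y,z$,

$$
D^a=|a\rangle\langle S|+|S\rangle\langle a|,\qquad F^a|b\rangle=i\sum_c\epsilon_{abc}|c\rangle,\qquad F^a|S\rangle=0. \tag{1}
$$

We write $\mathbf F=\sum_k\mathbf F_k$ for the total spin and $\mathcal N=\sum_kn_k$ for the singlet number. The global parity $\Pi=\prod_k(1-2n_k)$ equals $+1$ on the $g$ manifold and $-1$ on the $u$ manifold.

Operators carry the scalar product $(X|Y)=4^{-N}\operatorname{Tr}X^\dagger Y$. The null space found in Ref. [10] is the space $\mathcal K$ of all functions of $n_1,\dots,n_N$. The orthogonal projection onto it is denoted by $\mathcal P$.

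The rank-two dipolar operators of pair $k$ are

$$
q^{(k)}=-2\sum_{ab}q_{ab}I^a_{2k-1}I^b_{2k}=\sum_{ab}q_{ab}|a\rangle\langle b|,
$$

where $q$ is a real symmetric traceless $3\times3$ matrix. Let $q_1,\dots,q_5$ be a basis of such matrices with $\operatorname{tr}q_\mu q_{\mu'}=\delta_{\mu\mu'}$. In an isotropic liquid in extreme narrowing, the intra-pair Redfield superoperator including cross-correlations [15] is $-\Gamma$, where

$$
\Gamma X=\frac15\sum_{k,l}C_{kl}\sum_{\mu=1}^5\big[q_\mu^{(k)},[q_\mu^{(l)},X]\big], \tag{2}
$$

$$
C_{kl}=\frac34\int_{-\infty}^{\infty}\big\langle d_k(0)\,d_l(t)\,P_2\big(\mathbf u_k(0)\cdot\mathbf u_l(t)\big)\big\rangle\,dt .
$$

Here $d_k$ is the dipolar coupling constant and $\mathbf u_k$ is the unit H–H vector. The matrix $C$ is real and positive semidefinite, and $C_{kk}>0$ is the rate $1/T_1$ of pair $k$. Reference [10] treats diagonal $C$.

Let $\Gamma_0$ denote Eq. (2) with $C$ replaced by the unit matrix. It is a sum of commuting single-pair terms. The completeness relation

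$$
\sum_\mu(q_\mu)_{ab}(q_\mu)_{cd}=\tfrac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})-\tfrac13\delta_{ab}\delta_{cd} \tag{3}
$$

gives $\sum_\mu q_\mu^2=5/3$. For a $3\times3$ matrix $X$, it also gives $\sum_\mu[q_\mu,[q_\mu,X]]=4X-X^{\mathsf T}-\operatorname{tr}X$. The single-pair eigenvalues of $\Gamma_0$ are therefore:

| Operator on one pair | Eigenvalue |
|---|---|
| $n$ and $1-n$ | $0$ |
| Singlet–triplet coherences | $1/3$ |
| Rank-two triplet operators | $3/5$ |
| Rank-one triplet operators | $1$ |

Let $c_-$ and $c_+$ be the smallest and largest eigenvalues of $C$. Since

$$
(X|\Gamma X)=\frac15\sum_{\mu,k,l}C_{kl}\big([q_\mu^{(k)},X]\,\big|\,[q_\mu^{(l)},X]\big), \tag{4}
$$

we have

$$
c_-\Gamma_0\le\Gamma\le c_+\Gamma_0 . \tag{5}
$$

For uncorrelated pairs with a common $T_1$, both $c_\pm$ equal $1/T_1$.

### B. The Number of Long-Lived Operators

Write $C_{kl}=\mathbf e_k\cdot\mathbf e_l$ with nonzero real vectors $\mathbf e_k$. We call two pairs *locked* if $\mathbf e_k=\pm\mathbf e_l$, or equivalently if $C_{kk}=C_{ll}=|C_{kl}|$. Locking divides the pairs into blocks $B$.

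By Eq. (4), $\Gamma X=0$ if and only if $X$ commutes with $\sum_k(\mathbf w\cdot\mathbf e_k)q^{(k)}$ for all $\mathbf w$ and $q$. Choose $\mathbf w$ so that the numbers $x_k=\mathbf w\cdot\mathbf e_k$ are nonzero and have different moduli in different blocks. This excludes only finitely many hyperplanes.

Define $G_p(q)=\sum_kx_k^pq^{(k)}$. Operators on different pairs commute, so Eq. (3) gives

$$
\sum_\mu\big[G_1(q_\mu),[G_1(q_\mu),G_p(q)]\big]=3G_{p+2}(q). \tag{6}
$$

An LLO therefore commutes with $G_p(q)$ for every odd $p$. Inverting a Vandermonde matrix shows that it commutes with each block sum

$$
G_B(q)=\sum_{k\in B}\operatorname{sgn}(x_k)\,q^{(k)} .
$$

The converse also holds, because every $\sum_k(\mathbf w\cdot\mathbf e_k)q^{(k)}$ is a combination of block sums.

The matrices $iq$ generate $\mathfrak{su}(3)$, since their commutators span the real antisymmetric matrices. The LLOs are thus the invariants of a product of $SU(3)$ groups, one for each block. The states of pair $k$ transform as $\mathbf 1\oplus\mathbf 3$ or $\mathbf 1\oplus\bar{\mathbf 3}$, according to the sign of $x_k$. In both cases, the operators on that pair have the character $|1+\operatorname{tr}U|^2$. Integrating the product of characters with the normalized Haar measure counts the invariants.

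**Result 1.** For any correlation matrix $C$, the number of non-trivial LLOs is

$$
N_{\rm LLO}=\prod_B\kappa_{|B|}-1,\qquad \kappa_b=\int_{SU(3)}|1+\operatorname{tr}U|^{2b}\,dU. \tag{7}
$$

The null space equals $\mathcal K$, and $N_{\rm LLO}=2^N-1$, if and only if no two pairs are locked.

The last statement holds because $\mathcal K$ always lies in the null space, $\kappa_1=2$, and Jensen's inequality gives $\kappa_b>2^b$ for $b\ge2$.

To evaluate $\kappa_b$, let $m_{pr}=m_{rp}$ be the number of invariants in $\mathbf 3^{\otimes p}\otimes\bar{\mathbf 3}^{\otimes r}$. Then $\kappa_b=\sum_{p,r}\binom bp\binom br m_{pr}$. For $r\le p\le4$, the nonzero values are $m_{pp}=1,1,2,6,23$ (for $p=0,\dots,4$), $m_{30}=1$, and $m_{41}=3$. Hence

$$
\kappa_1=2,\qquad\kappa_2=7,\qquad\kappa_3=36,\qquad\kappa_4=240. \tag{8}
$$

A rigid all-trans chain forms a single block. Since the maximum of $|1+\operatorname{tr}U|^2$ is 16, its number of LLOs grows as $16^{N(1-o(1))}$.

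From now on we assume that no two pairs are locked.

### C. The Accessible Long-Lived Operators

We use the Hamiltonian of Refs. [9,10], with chemical shifts included and couplings allowed to vary along the chain:

$$
H=\sum_{k=1}^N\big(\Omega_kF_k^z+\delta_kD_k^z-\omega_kn_k\big)+\sum_{k=1}^{N-1}\big(\sigma_kF_k^zF_{k+1}^z+\nu_kD_k^zD_{k+1}^z\big). \tag{9}
$$

Here $\omega_k=2\pi J_{{\rm gem},k}$, $\sigma_k=\pi\Sigma J_k$, and $\nu_k=\pi\Delta J_k$, where $\Sigma J$ and $\Delta J$ are the sum and difference of the vicinal couplings. All $\nu_k$ are assumed nonzero, and all $\omega_k$ nonzero and of the same sign. Achiral molecules have $\delta_k=0$.

A pulse sequence adds arbitrary time-dependent multiples of $F^x$ and $F^y$ to $H$. Relaxation during the sequence is neglected. Starting from Zeeman order, a sequence with propagator $U$ prepares the LLO $\mathcal P(UF^zU^\dagger)$.

Let $\mathfrak g$ be the complex Lie algebra generated by $H$, $F^x$, and $F^y$. It is closed under Hermitian conjugation. We use the theorem that every element of a compact connected Lie group is reachable if the drift and controls generate its Lie algebra [16]. Such algebras have been tabulated for small symmetric spin systems [17].

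Consider an achiral chain with distinct $\Omega_k$.

1. The algebra is invariant under global rotations, so it contains the rank-one part $\sum_k\Omega_kF_k^z$ of $H$. Repeated commutators with $F^+$ give $\sum_k\Omega_k^pF_k^+$ for all $p\ge0$. Hence every $F_k^a$ lies in $\mathfrak g$.

2. The algebra is then invariant under separate rotations of the pairs. Decomposing $H$ under these rotations shows that it contains $W=\sum_k\omega_kn_k$ and every $\sigma_kF_k^aF_{k+1}^b+\nu_kD_k^aD_{k+1}^b$.

3. By Eq. (1),
$$
D_k^aD_{k+1}^b=|ab\rangle\langle SS|+|SS\rangle\langle ab|+K_k^{ab},\qquad K_k^{ab}=|aS\rangle\langle Sb|+|Sb\rangle\langle aS|. \tag{10}
$$
The first two terms are eigenoperators of $[W,\cdot\,]$ with eigenvalues $\mp(\omega_k+\omega_{k+1})$. The other terms of the coupling have eigenvalues $0$ or $\pm(\omega_k-\omega_{k+1})$. The first two terms therefore lie in $\mathfrak g$ separately.

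4. These terms generate all traceless operators on the ten states $|SS\rangle,|ab\rangle$ of the two pairs, including $F_k^aF_{k+1}^b$. Consequently, $K_k^{ab}\in\mathfrak g$.

For $N\ge3$, Appendix B shows that the operators of step 4 generate all traceless operators on the $g$ manifold and, independently, on the $u$ manifold.

For $N=2$, step 4 covers the $g$ manifold. If $\omega_1\ne\omega_2$, commutation with $W$ separates the two terms of $K_1^{ab}$, and these generate all traceless operators on the $u$ manifold.

If $N=2$ and $\omega_1=\omega_2$, then $W$ is constant on the $u$ manifold and $F_1^aF_2^b$ vanishes there. In the basis $|aS\rangle,\ i|Sa\rangle$, all $F_k^a$ and $K_1^{ab}$ are imaginary antisymmetric matrices. Every propagator is then real orthogonal on this manifold, up to a phase. The $u$ block of $UF^zU^\dagger$ stays antisymmetric, so its diagonal vanishes and it has no component in $\mathcal K$.

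In all other cases, arbitrary unitary transformations of the two manifolds are available. By the Schur–Horn theorem [18], the possible diagonals of a Hermitian matrix under such transformations are exactly the vectors majorized by its spectrum. The projection $\mathcal P$ keeps the diagonal and averages it over triplet sublevels, which preserves majorization. Both parity blocks of $F^z$ are traceless and nonzero, so they majorize a small multiple of any traceless vector.

**Result 2.** Consider an achiral chain with distinct $\Omega_k$. If $N\ge3$, or if $N=2$ and $\omega_1\ne\omega_2$, a Hermitian $f\in\mathcal K$ can be prepared if and only if each of its parity blocks is majorized by the same block of $F^z$. Exactly $2^N-2$ independent LLOs are then accessible, and each can be prepared without admixture of the others. If $N=2$ and $\omega_1=\omega_2$, exactly one is accessible.

In a chiral chain with $2N$ distinct shifts, step 1 isolates every proton. Individually addressable spins-1/2 with a connected coupling network are fully controllable [19], so all $2^N-1$ LLOs are accessible.

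### D. The Conserved Operators of the Full Liouvillian

Free evolution is generated by

$$
\mathcal L=A-\Gamma,\qquad A=-i[H,\cdot\,]=-A^\dagger. \tag{11}
$$

We say that an operator has *pattern* $E\subset\{1,\dots,N\}$ if it anticommutes with $1-2n_k$ for $k\in E$ and commutes with it otherwise. Operators with different patterns are orthogonal, and $\Gamma$ preserves patterns.

Elements $f$ of $\mathcal K$ have the empty pattern. Only the $\nu_k$ and $\delta_k$ terms contribute to $Af$, with patterns $\{k,k+1\}$ and $\{k\}$. Hence

$$
\mathcal PA\mathcal P=0. \tag{12}
$$

Suppose that $\mathcal LX=\lambda X$ with $\operatorname{Re}\lambda=0$. Then $(X|\Gamma X)=0$, so $X\in\mathcal K$, and Eq. (12) gives $\lambda=0$ and $AX=0$. Each pattern must vanish separately. Thus $X$ is unchanged when the singlet/triplet labels of two neighboring pairs are both flipped, and it depends only on parity.

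The only undamped modes of an achiral chain are therefore $1$ and $\Pi$. The traceless part of $\Pi$ is the operator $\hat L_r$ of Ref. [10], the one that parity makes inaccessible. If some $\delta_k\ne0$, only the identity is undamped.

### E. The Lifetimes of the Long-Lived Coherences

In this subsection, $H$ may be any Hamiltonian that is real in the Zeeman product basis. This allows arbitrary shifts, untruncated scalar couplings, and a spin-lock field along $x$.

Let $\Theta$ denote transposition in that basis. It is a unitary involution with $\Theta A\Theta=-A$. Choose the $q_\mu$ proportional to $xx-yy$, $2zz-xx-yy$, $xz+zx$, $xy+yx$, and $yz+zy$. Each $q_\mu^{(k)}$ is then symmetric or antisymmetric, with a sign independent of $k$. Therefore $\Theta$ commutes with $\Gamma$, and

$$
\mathcal L^\dagger=\Theta\mathcal L\Theta. \tag{13}
$$

Let $\mathcal LX=\lambda X$ with $\|X\|=1$ and $\operatorname{Im}\lambda\ne0$. By Eq. (13), $\Theta\mathcal L$ is Hermitian. Both $(X|\Theta X)$ and $\lambda(X|\Theta X)$ are then real, which forces $(X|\Theta X)=0$. The symmetric and antisymmetric parts $X_\pm$ of $X$ thus satisfy $\|X_\pm\|^2=1/2$. This equal-norm argument is familiar from the theory of block operators [20]. It gives

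$$
-\operatorname{Re}\lambda=(X|\Gamma X)\ge(X_-|\Gamma X_-)\ge c_-(X_-|\Gamma_0X_-). \tag{14}
$$

All elements of $\mathcal K$ are symmetric. Hence $X_-\perp\mathcal K$, and the right-hand side is at least $c_-/6$.

Now let $X$, and therefore $X_-$, commute with $F^z$ and $\Pi$. This is the case for the zero-quantum LLCs of achiral chains [8,10]. The only nonzero eigenvalues of $\Gamma_0$ below $2/3$ are $1/3$ and $3/5$:

- Eigenoperators with eigenvalue $1/3$ contain one singlet–triplet coherence and anticommute with $\Pi$.
- Eigenoperators with eigenvalue $3/5$ contain one rank-two factor, and their zero-quantum components are symmetric.

The operator $X_-$ is orthogonal to both families, so the right-hand side of Eq. (14) is at least $c_-/3$.

**Result 3.** For $c_->0$, every oscillating mode has a lifetime $1/|\operatorname{Re}\lambda|$ of at most $6/c_-$. If the mode commutes with $F^z$ and $\Pi$, then

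$$
T_{\rm LLC}\le3/c_- . \tag{15}
$$

Without cross-correlations, this reads $T_{\rm LLC}\le3T_1$, where $T_1$ is the longest intra-pair value in the chain.

Section III A shows that the factor 3 is attained. Auto-correlated inter-pair dipolar terms increase $\Gamma$ and commute with $\Theta$, so both bounds remain valid when these terms are added.

### F. The Longest Lifetime in a Chain of Arbitrary Length

Consider an achiral chain with $\omega_k=\omega$, $\nu_k=\nu$, and $c_->0$. Because decay need not be exponential, we define

$$
\tau(X)=\frac{2}{\|X\|^2}\int_0^\infty\|e^{t\mathcal L}X\|^2dt,\qquad T_{\max}=\sup_{X\perp1,\Pi}\tau(X). \tag{16}
$$

For an eigenoperator, $\tau=1/|\operatorname{Re}\lambda|$. By Sec. II D, the operators orthogonal to $1$ and $\Pi$ form an invariant subspace on which every solution decays.

#### 1. The upper bound

Let $\mathcal K_0$ be the part of $\mathcal K$ orthogonal to $1$ and $\Pi$, and let $M=-\mathcal PA^2\mathcal P$. Appendix C proves that, for $h\in\mathcal K_0$ and every $N$,

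$$
\|Ah\|^2=(h|Mh)\ge\tfrac4{15}\nu^2\|h\|^2, \tag{17}
$$

$$
\|(1-\mathcal P)A^2h\|^2\le2\|Mh\|^2+(4\omega^2+35\nu^2)\|Ah\|^2. \tag{18}
$$

Each term of $Ah$ consists of two singlet–triplet coherences multiplied by a function of the other $n_k$. Therefore

$$
\Gamma_0Ah=\tfrac23Ah. \tag{19}
$$

Split a solution as $X=f+Y$ with $f=\mathcal PX$. By Eq. (12),

$$
\dot f=\mathcal PAY,\qquad \dot Y=Af+(1-\mathcal P)AY-\Gamma Y .
$$

The dissipation $\mathcal D=(Y|\Gamma Y)$ satisfies $\mathcal D\ge c_-\|Y\|^2/3$ and $\int_0^\infty\mathcal D\,dt=\|X(0)\|^2/2$.

Following Ref. [12], put $h=M^{-1}f$ and $\Phi=\operatorname{Re}(Ah|Y)$. We have $(Ah|Af)=\|f\|^2$, and $-AM^{-1}\mathcal PA$ is the orthogonal projection onto $A\mathcal K_0$. Differentiation therefore gives

$$
\dot\Phi\ge\|f\|^2-\|Y\|^2-\|(1-\mathcal P)A^2h\|\,\|Y\|-|(Ah|\Gamma Y)| .
$$

Equation (17) implies $\|Ah\|^2\le15\|f\|^2/(4\nu^2)$. By Eqs. (5), (18), and (19), the last two terms together have magnitude at most $\beta\|f\|\sqrt{\mathcal D}$, where

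$$
\beta=\sqrt{\frac3{c_-}\Big(134+\frac{15\omega^2}{\nu^2}\Big)}+\sqrt{\frac{5c_+}{2\nu^2}} .
$$

It follows that

$$
2\dot\Phi\ge\|X\|^2-\big(9/c_-+\beta^2\big)\mathcal D .
$$

Integrate over time and use $|\Phi(0)|\le\sqrt{15}\,\|X(0)\|^2/(4|\nu|)$. This yields

$$
\tau(X)\le\frac9{c_-}+\beta^2+\frac{\sqrt{15}}{|\nu|}. \tag{20}
$$

#### 2. The lower bound

Let $X=\Theta X$ be a unit operator orthogonal to $1$ and $\Pi$. Suppose that

$$
|(\mathcal L^\dagger X|Z)|^2\le r\,(Z|\Gamma Z)\quad\text{for all }Z. \tag{21}
$$

Take $Z=\int_0^\infty e^{t\mathcal L}X\,dt$, for which $\mathcal LZ=-X$. Then $1\le r(Z|\Gamma Z)=r\operatorname{Re}(X|Z)$. Equation (13) gives $|(X|e^{t\mathcal L}X)|\le\|e^{t\mathcal L/2}X\|^2$, so $\operatorname{Re}(X|Z)\le\tau(X)$. Hence $\tau(X)\ge1/r$.

Under the normalized trace, the $n_k$ are independent variables with mean $1/4$. The variances of $\mathcal N$ and $\Pi$ are $3N/16$ and $1-4^{-N}$, and their covariance is $-\tfrac34N2^{-N}$. The component $\mathcal N_0$ of $\mathcal N$ in $\mathcal K_0$ thus satisfies

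$$
\|\mathcal N_0\|^2=\frac3{16}\Big(N-\frac{3N^2}{4^N-1}\Big)\ge\frac3{16}(N-1).
$$

We use two trial operators, each normalized before it is inserted in Eq. (21).

The first is $X=-\omega\mathcal N_0+\nu\sum_kD_k^zD_{k+1}^z$. It commutes with $H$, so Eq. (21) holds with $r=(X|\Gamma X)/\|X\|^2$. Here $(X|\Gamma X)\le(N-1)c_+\nu^2/6$ and $\|X\|^2\ge(N-1)(3\omega^2/16+\nu^2/4)$.

The second is $X=\mathcal N_0$, for which $\Gamma X=0$ and $\|AX\|^2=(N-1)\nu^2/2$. Equations (5) and (19) give $|(AX|Z)|^2\le\frac3{2c_-}\|AX\|^2(Z|\Gamma Z)$. We may therefore take $r=4\nu^2/c_-$.

Finally, we simplify Eq. (20) using $(a+b)^2\le2a^2+2b^2$ and $\sqrt{15}/|\nu|\le4/c_-+c_+/\nu^2$.

**Result 4.** For every $N\ge2$ and all $\Omega_k$ and $\sigma_k$,

$$
\max\Big\{\frac1{c_+}\Big(\frac32+\frac{9\omega^2}{8\nu^2}\Big),\ \frac{c_-}{4\nu^2}\Big\}\le T_{\max}\le\frac1{c_-}\Big(817+\frac{90\omega^2}{\nu^2}\Big)+\frac{6c_+}{\nu^2}. \tag{22}
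$$

For uncorrelated pairs with a common $T_1$, $T_{\max}$ thus lies between two absolute multiples of

$$
T_1\Big(1+\frac{J_{\rm gem}^2}{\Delta J^2}\Big)+\frac1{\Delta J^2\,T_1}. \tag{23}
$$

The constants in Eq. (22) are not optimized. The bounds stay independent of $N$ when $C_{kl}=\rho^{|k-l|}/T_1$ with $0\le\rho<1$, because $c_\pm T_1$ then lie between $(1-\rho)/(1+\rho)$ and its inverse.

### G. The Long-Lived States at Large Geminal Coupling

Consider an achiral chain with $\omega_k=\omega$ and $c_->0$. Let $|\omega|\to\infty$ with all other parameters fixed.

The spectrum of $H$ separates into $N+1$ clusters, labeled by the singlet number $n$. Let $Q_n$ be the eigenprojectors of $\mathcal N$. First-order perturbation theory gives the cluster projectors

$$
\tilde Q_n=Q_n+\omega^{-1}[G,Q_n]+O(\omega^{-2}),\qquad G=\tfrac12\sum_k\nu_k\big(|SS\rangle\langle zz|-|zz\rangle\langle SS|\big)_{k,k+1}.
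$$

For any function $\phi$ of $n$, the operator $\tilde\phi=\sum_n\phi(n)\tilde Q_n$ commutes with $H$ exactly. Its zeroth-order term $\phi(\mathcal N)$ lies in $\mathcal K$. Its first-order coefficient is

$$
[G,\phi(\mathcal N)]=-\tfrac12\sum_k\nu_k\big(|SS\rangle\langle zz|+|zz\rangle\langle SS|\big)_{k,k+1}\big[\phi(\mathcal N_k'+2)-\phi(\mathcal N_k')\big], \tag{24}
$$

where $\mathcal N_k'=\mathcal N-n_k-n_{k+1}$.

The superoperator $\Gamma$ does not connect different terms of Eq. (24), because it preserves the singlet/triplet labels of both kets and bras. By Eqs. (3) and (4), its normalized expectation value in a term on bond $k$ is

$$
\gamma_k=\tfrac13(C_{kk}+C_{k+1,k+1})+\tfrac4{15}C_{k,k+1}.
$$

Counting the states of the other $N-2$ pairs gives

$$
(\tilde\phi|\Gamma\tilde\phi)=\frac{\sum_k\nu_k^2\gamma_k}{2\omega^2\,4^N}\sum_n\binom{N-2}n3^{N-2-n}|\phi(n+2)-\phi(n)|^2+O(\omega^{-3}). \tag{25}
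$$

To leading order, $\|\tilde\phi\|^2=4^{-N}\sum_n\binom Nn3^{N-n}|\phi(n)|^2$. Dividing the coefficients in Eq. (25) by these weights identifies a kinetic scheme with rates

$$
k_{n\to n-2}=w\,n(n-1),\qquad k_{n\to n+2}=\frac w9(N-n)(N-n-1),\qquad w=\frac{\sum_k\nu_k^2\gamma_k}{2\omega^2N(N-1)}. \tag{26}
$$

Appendix D proves that the remaining operators neither change these rates at leading order nor contribute further slow modes.

**Result 5.** As $|\omega|\to\infty$, exactly $N+1$ eigenvalues of $\mathcal L$ tend to zero. Up to $o(\omega^{-2})$, they are the eigenvalues of the scheme (26). Two vanish exactly, and the other $N-1$ give lifetimes proportional to $J_{\rm gem}^2$. The lifetimes of all other modes remain bounded.

The slow modes approach the span of the $Q_n$, which are proportional to the fully symmetric operators $\hat B_0(MT)$ of Ref. [10]. Of the $2^N-2$ operators in $\mathcal K_0$, only $N-1$ combinations can therefore be stabilized without limit by the geminal coupling.

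## III. Results and Discussion

Unless stated otherwise, the lifetimes below refer to uniform achiral chains with $C_{kl}=R\,\delta_{kl}$ and $R=1/T_1$. In this case $w=1/(12NT_J)$, where

$$
T_J=T_1\,J_{\rm gem}^2/\Delta J^2 .
$$

### A. The Long-Lived Operators for $-(\mathrm{CH}_2)_2-$

Two locked pairs with parallel H–H vectors have six non-trivial LLOs. The three additional ones are the exchange operator $\sum_{ab}|ab\rangle\langle ba|$, the coherence $\sum_a|aS\rangle\langle Sa|$, and its adjoint. This agrees with Hogben, Hore, and Kuprov [5], who numerically found six slowly relaxing operators in molecules with two inversion-related pairs.

For unlocked pairs, Ref. [10] lists $\hat L_0^{(g)}$, $\hat L_0^{(u)}\propto n_1-n_2$, and $\hat L_r$. It notes that SLIC cannot excite $\hat L_0^{(u)}$ in achiral molecules and leaves other methods open. Result 2 settles this question for unitary excitation from Zeeman order: a suitable pulse sequence exists if and only if the two geminal couplings differ.

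The decay of $\hat L_0^{(u)}$ can be solved exactly. The Hamiltonian interconverts $|Sz\rangle\langle Sz|-|zS\rangle\langle zS|$ and $i(|zS\rangle\langle Sz|-|Sz\rangle\langle zS|)$ at angular frequency $2\nu$. The second operator relaxes at the rate $2R/3$. One third of the squared norm of the first lies along $n_1-n_2$, and the remainder relaxes at the rate $3R/5$. The eigenvalues on this three-dimensional invariant space obey

$$
\lambda\big(\lambda+\tfrac23R\big)\big(\lambda+\tfrac35R\big)+4\nu^2\big(\lambda+\tfrac15R\big)=0. \tag{27}
$$

For $|\nu|\gg R$, the roots tend to $-R/5$ and $-8R/15\pm2i\nu$. Although $\hat L_0^{(u)}$ lies in the null space of $\Gamma$, intra-pair relaxation limits its population part to $5T_1$ and its oscillating part to $15T_1/8$.

With equal shifts and the untruncated coupling $\sigma\mathbf F_1\cdot\mathbf F_2+\nu\mathbf D_1\cdot\mathbf D_2$, all three triplet components are exchanged. The operator $n_1-n_2$ then couples only to $i\sum_a(|aS\rangle\langle Sa|-|Sa\rangle\langle aS|)$, and

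$$
\lambda\big(\lambda+\tfrac23R\big)+4\nu^2=0 .
$$

For $|\nu|>R/6$, the roots are complex with real part $-R/3$. The bound (15) is therefore attained.

Finally, Eq. (26) gives the rate $20w/9$ for $\hat L_0^{(g)}$, corresponding to a lifetime of $54T_J/5$.

### B. The Long-Lived Operators for $-(\mathrm{CH}_2)_3-$ and $-(\mathrm{CH}_2)_4-$

For $N=3$, the scheme (26) splits into $0\leftrightarrow2$ in the $g$ manifold and $1\leftrightarrow3$ in the $u$ manifold. The decay rates are $8w/3$ and $56w/9$.

For $N=4$, the $u$ manifold gives $20w/3$. The scheme $0\leftrightarrow2\leftrightarrow4$ of the $g$ manifold gives $(70\pm2\sqrt{409})w/9$. Table I collects the results.

**Table I.** Numbers of non-trivial LLOs and leading-order lifetimes of the slow modes. The last two columns refer to unlocked achiral chains with uniform couplings and distinct shifts.

| $N$ | No locked pairs | Rigid all-trans | Accessible | Slow lifetimes, in units of $T_J$ |
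|---|---|---|---|---|
| 2 | 3 | 6 | 1 | $54/5$ ($g$) |
| 3 | 7 | 35 | 6 | $27/2$ ($g$), $81/14$ ($u$) |
| 4 | 15 | 239 | 14 | $216/(35\mp\sqrt{409})$ ($g$), $36/5$ ($u$) |

For $|J_{\rm gem}/\Delta J|=3$, the longest of these lifetimes are of order $100\,T_1$. Mechanisms omitted here are then likely to set the observed decay of the slow modes. The values $5T_1$ and $15T_1/8$ show that, for other LLOs, the intra-pair mechanism itself is significant.

## IV. Methods

All results were derived analytically, and no simulations or experiments were performed. As in Ref. [10], the relaxation model is Redfield theory in extreme narrowing, restricted to intra-pair dipolar interactions. Result 1 does not involve the Hamiltonian. Results 2, 4, and 5 use the truncated vicinal couplings of Eq. (9), whereas Result 3 holds for any real Hamiltonian. Result 2 establishes that pulse sequences exist but does not bound their duration.

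## V. Conclusions

The number of operators protected from intra-pair dipolar relaxation is given by Eq. (7) for every pattern of cross-correlations. The value $2^N-1$ of Ref. [10] is the smallest possible one, and it is exceeded precisely when some pairs are locked. For unlocked achiral chains with distinct shifts, the accessibility bound $2^N-2$ is exact, except for two groups with equal geminal couplings.

Scalar couplings separate these operators by lifetime. In a uniform achiral chain with nonsingular $C$, parity is conserved, $N-1$ modes are stabilized by the geminal coupling, and all other lifetimes remain bounded as that coupling grows. Without cross-correlations, oscillating zero-quantum LLCs cannot outlive $3T_1$, and lengthening the chain changes the longest finite lifetime by at most a constant factor. A lifetime above the $3T_1$ limit would therefore point to cross-correlated motion or a departure from extreme narrowing.

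## Appendix A: Glossary

**Long-lived operator (LLO).** An operator annihilated by $\Gamma$, as in Ref. [10]. Counts of non-trivial LLOs omit the identity.

**Locked pairs.** Two pairs with $C_{kk}=C_{ll}=|C_{kl}|$.

**Mode.** An eigenoperator of $\mathcal L$. It is oscillating if its eigenvalue is not real.

**Majorization.** A real vector is majorized by another if their totals are equal and, for every $j$, the sum of its $j$ largest entries does not exceed that of the other. Hermitian operators are compared through their spectra.

## Appendix B: The Lie Algebra for $N\ge3$

Label the states of an interval of consecutive pairs by strings over $\{S,x,y,z\}$. Write $s\sim t$ if $s=t$, or if $|s\rangle\langle t|$, extended by the identity on the other pairs, belongs to $\mathfrak g$. Conjugation and commutators make this an equivalence relation. We show that all strings of equal parity are equivalent on every interval of length at least three.

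**Extension by one pair.** Suppose that $s\sim t$ on an interval ending at pair $j<N$, and that the last letters of $s$ and $t$ differ. The operator $\zeta=|x\rangle\langle x|+2|y\rangle\langle y|-3|z\rangle\langle z|$ is traceless and takes different values on all four letters. By step 4 of Sec. II C, $\zeta_j\otimes|c\rangle\langle c|_{j+1}\in\mathfrak g$ for $c=x,y,z$. Its commutator with $|s\rangle\langle t|$ is a nonzero multiple of $|sc\rangle\langle tc|$. Subtracting these three operators from $|s\rangle\langle t|$ gives the case $c=S$. Thus $sc\sim tc$ for every letter $c$. The same argument applies at the left end.

**Three pairs.** Extending $ab\sim SS$ gives $abc\sim SSc$ and $cab\sim cSS$, for triplet letters $a,b$ and any letter $c$. These relations connect all even strings except $SbS$, and all odd strings except $aSc$ with $c\ne S$. The missing strings follow from

$$
\big[\,|xxx\rangle\langle aSS|,\,K^{ab}\big]=|xxx\rangle\langle SbS|,\qquad\big[\,|SSS\rangle\langle Sbc|,\,K^{ab}\big]=|SSS\rangle\langle aSc|,
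$$

where $K^{ab}$ acts on the first two pairs of the interval.

**Induction.** Assume the claim for length $\ell\ge3$. Then $sc\sim tc$ whenever $s$ and $t$ have length $\ell$ and equal parity. If their last letters coincide, we pass through a third string of that parity with a different last letter.

Strings of length $\ell+1$ and equal parity are thus equivalent if they share their last letter, and likewise if they share their first letter. Given any two of equal parity, choose a third with the last letter of one and the first letter of the other, using an interior letter to fix the parity. This proves the claim.

On the whole chain, $\mathfrak g$ therefore contains all off-diagonal matrix units within each parity manifold. Their commutators supply the traceless diagonal operators.

## Appendix C: The Two Length-Independent Estimates

Define

$$
A_k=-i\nu[D_k^zD_{k+1}^z,\cdot\,],\qquad A_\omega=i\omega[\mathcal N,\cdot\,],\qquad M_k=-\mathcal PA_k^2\mathcal P .
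$$

The $A_k$ are anti-Hermitian, commute with each other, and have norm at most $2|\nu|$. Every operator below commutes with all $F_k^z$, so the $\Omega_k$ and $\sigma_k$ terms do not contribute. For $h\in\mathcal K$, orthogonality of patterns gives $\|Ah\|^2=\sum_k\|A_kh\|^2$ and $M=\sum_kM_k$.

### 1. Proof of Eq. (17)

Regard $h$ as a function of label strings $\eta\in\{S,T\}^N$, with independent probabilities $1/4$ for $S$ and $3/4$ for $T$. Let $\eta^k$ be $\eta$ with labels $k$ and $k+1$ both flipped. The orthogonal projection onto functions invariant under this flip is

$$
E_kh(\eta)=p_k(\eta)h(\eta)+[1-p_k(\eta)]\,h(\eta^k).
$$

Here $p_k$ equals $1/10$, $9/10$, or $1/2$ when the two labels are $SS$, $TT$, or different, respectively. With brackets denoting the average over the other labels,

$$
(h|M_kh)=\frac{\nu^2}8\big\langle|h_{SS}-h_{TT}|^2+|h_{ST}-h_{TS}|^2\big\rangle,
$$

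$$
(h|(1-E_k)h)=\Big\langle\frac9{160}|h_{SS}-h_{TT}|^2+\frac3{32}|h_{ST}-h_{TS}|^2\Big\rangle .
$$

Therefore

$$
\tfrac43\nu^2(1-E_k)\le M_k\le\tfrac{20}9\nu^2(1-E_k). \tag{C1}
$$

We now use Dobrushin's contraction argument [21]. Let $o_k(h)=\max_\eta|h(\eta^k)-h(\eta)|$. The flips commute. Flip $k$ changes $p_j$ by $2/5$ if $|j-k|=1$ and leaves it unchanged if $|j-k|>1$. Hence $o_j(E_jh)=0$ and, for $k\ne j$,

$$
o_k(E_jh)\le o_k(h)+\tfrac25\,\delta_{|j-k|,1}\,o_j(h).
$$

Summing over $j$ and $k$ gives

$$
\sum_ko_k\Big(\sum_jE_jh\Big)\le\Big(N-2+\frac45\Big)\sum_ko_k(h).
$$

For nonzero $h\in\mathcal K_0$, the sum on the right is positive, because $h$ is not a function of parity alone. Every eigenvalue of $\sum_{j=1}^{N-1}(1-E_j)$ on $\mathcal K_0$ is therefore at least $1/5$. Together with Eq. (C1), this proves Eq. (17).

### 2. Proof of Eq. (18)

Expand

$$
A^2h=\sum_kA_\omega A_kh+\sum_kA_k^2h+2\sum_{k<l}A_kA_lh .
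$$

The middle sum has the empty pattern. The other terms have the nonempty patterns $\{k,k+1\}$, $\{k,k+2\}$, or $\{k,k+1,l,l+1\}$, which are all different.

Since $A_kh$ changes $\mathcal N$ by at most two, $\|A_\omega A_kh\|\le2|\omega|\,\|A_kh\|$. Also, $(A_k^2h|A_l^2h)=\|A_kA_lh\|^2$. Thus

$$
\|A^2h\|^2\le4\omega^2\|Ah\|^2+\sum_k\|A_k^2h\|^2+6\sum_{k<l}\|A_kA_lh\|^2 .
$$

Each of $\sum_k\|A_k^2h\|^2$ and $\sum_k\|A_{k+1}A_kh\|^2$ is at most $4\nu^2\|Ah\|^2$.

For $l\ge k+2$, the two bonds are disjoint. Because $\mathcal P$ is a tensor product of single-pair projections, $\|A_kA_lh\|^2=(M_kh|M_lh)$. Consequently,

$$
\begin{aligned}
2\sum_{l\ge k+2}\|A_kA_lh\|^2&=\|Mh\|^2-\sum_k\|M_kh\|^2-2\sum_k\operatorname{Re}(M_kh|M_{k+1}h)\\
&\le\|Mh\|^2+\sum_k\|M_kh\|^2\\
&\le\|Mh\|^2+\tfrac{20}9\nu^2\|Ah\|^2,
\end{aligned}
$$

where the last step uses Eq. (C1). Collecting terms, with $4+24+20/3<35$, gives

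$$
\|A^2h\|^2\le3\|Mh\|^2+(4\omega^2+35\nu^2)\|Ah\|^2 .
$$

Subtracting $\|\mathcal PA^2h\|^2=\|Mh\|^2$ proves Eq. (18).

## Appendix D: The Limit of Large Geminal Coupling

Write $H=-\omega\mathcal N+V$. Let index 1 refer to the span of the $\tilde Q_n$ and index 2 to its orthogonal complement. The anti-Hermitian superoperator $A$ vanishes on the first space. Hence $\mathcal L_{11}=-\Gamma_{11}=O(\omega^{-2})$, while $\mathcal L_{12}=-\Gamma_{12}$ and $\mathcal L_{21}=-\Gamma_{21}$ are $O(\omega^{-1})$.

We first show that, for some $\epsilon>0$,

$$
\|(\mathcal L_{22}-\lambda)^{-1}\|\le1/\epsilon\qquad\text{whenever }\operatorname{Re}\lambda\ge-\epsilon\text{ and }|\omega|\ge1/\epsilon. \tag{D1}
$$

If not, there is a sequence with $|\omega|\to\infty$, $\liminf\operatorname{Re}\lambda\ge0$, and unit operators $X$ in the second space such that $(\mathcal L-\lambda)X\to0$. Taking the real part of the scalar product with $X$ gives $(X|\Gamma X)\to0$. A subsequence therefore converges to a unit operator $f\in\mathcal K$ orthogonal to all $Q_n$.

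Now apply $\mathcal P$ to $(\mathcal L-\lambda)X$. Since $\mathcal PA_\omega=0$, $\mathcal P\Gamma=0$, and $\mathcal P[V,f]=0$, we obtain $\lambda\to0$. Next, project onto the operators that commute with $\mathcal N$. This also removes $A_\omega$ and leaves, in the limit,

$$
\sum_k\nu_k[K_k^{zz},f]=0 .
$$

The terms have different patterns and vanish separately. Thus $f$ is invariant under every exchange of neighboring labels and is a function of $\mathcal N$. This contradicts its orthogonality to the $Q_n$ and proves Eq. (D1).

By the Schur complement formula, the eigenvalues of $\mathcal L$ with $\operatorname{Re}\lambda\ge-\epsilon$ are, with multiplicity, the zeros of

$$
\det\big[\lambda+\Gamma_{11}+\Gamma_{12}(\mathcal L_{22}-\lambda)^{-1}\Gamma_{21}\big]. \tag{D2}
$$

Both matrices added to $\lambda$ are $O(\omega^{-2})$, so all these zeros are $O(\omega^{-2})$.

It remains to show that the last term in Eq. (D2) is of higher order. By Eq. (24), $\Gamma[G,\phi(\mathcal N)]$ changes $\mathcal N$ by $\pm2$. It therefore equals $i[\mathcal N,Z]$ for some $Z$ independent of $\omega$. Let $Z_2$ be the component of $Z$ in the second space. The superoperator $\mathcal L-A_\omega$ is independent of $\omega$, and $\mathcal L$ stays bounded on the first space. For $|\lambda|\le\epsilon$, we thus have

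$$
\Gamma_{21}\tilde\phi=\omega^{-2}(\mathcal L_{22}-\lambda)Z_2+O(\omega^{-2}).
$$

By Eq. (D1), $(\mathcal L_{22}-\lambda)^{-1}\Gamma_{21}=O(\omega^{-2})$. The last term in Eq. (D2) is then $O(\omega^{-3})$, and the slow eigenoperators approach the first space.

Finally, set $\lambda=\xi/\omega^2$ and multiply the matrix in Eq. (D2) by $\omega^2$. Its determinant converges locally uniformly to $\det[\xi+\lim\omega^2\Gamma_{11}]$, a polynomial of degree $N+1$ determined by Eq. (25). Hurwitz's theorem gives Result 5.

## References

1. M. Carravetta, O. G. Johannessen, and M. H. Levitt, Phys. Rev. Lett. **92**, 153003 (2004).
2. R. Sarkar, P. Ahuja, P. R. Vasos, and G. Bodenhausen, Phys. Rev. Lett. **104**, 053001 (2010).
3. A. A. Karabanov, C. Bretschneider, and W. Köckenberger, J. Chem. Phys. **131**, 204105 (2009).
4. C. Bengs, J. Chem. Phys. **152**, 054106 (2020).
5. H. J. Hogben, P. J. Hore, and I. Kuprov, J. Magn. Reson. **211**, 217 (2011).
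6. A. Sonnefeld *et al.*, Sci. Adv. **8**, eade2113 (2022).
7. A. Sonnefeld, G. Bodenhausen, and K. Sheberstov, Phys. Rev. Lett. **129**, 183203 (2022).
8. K. F. Sheberstov, A. Sonnefeld, and G. Bodenhausen, J. Chem. Phys. **160**, 144308 (2024).
9. K. F. Sheberstov, arXiv:2512.23759 (2025).
10. D. A. Markelov and K. F. Sheberstov, arXiv:2608.07219 (2026).
11. G. Pileio and M. H. Levitt, J. Magn. Reson. **187**, 141 (2007).
12. J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Am. Math. Soc. **367**, 3807 (2015).
13. D. Fang, J. Lu, and Y. Tong, Phys. Rev. Lett. **134**, 140405 (2025).
14. M. Choe and M.-J. Kang, arXiv:2612.13133 (2026).
15. A. Kumar, R. C. R. Grace, and P. K. Madhu, Prog. Nucl. Magn. Reson. Spectrosc. **37**, 191 (2000).
16. V. Jurdjevic and H. J. Sussmann, J. Differ. Equations **12**, 313 (1972).
17. U. Sander and T. Schulte-Herbrüggen, arXiv:0904.4654 (2009).
18. A. Horn, Am. J. Math. **76**, 620 (1954).
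19. F. Albertini and D. D'Alessandro, Linear Algebra Appl. **350**, 213 (2002).
20. C. Tretter, *Spectral Theory of Block Operator Matrices and Applications* (Imperial College Press, 2008).
21. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.
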